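\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wgt}{\mathrm{Wgt}}
\newcommand{\coarse}{\mathrm{Coarse}}
\newcommand{\switch}{\mathrm{Switch}}
\newcommand{\exc}{\mathrm{Exc}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

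\title[Geodesic switches via log-concavity]{Geodesic switches in dynamical Brownian last passage percolation via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatia proved that, in Brownian last passage percolation under block resampling, the geodesic from $(0,0)$ to $(n,n)$ makes on average at most $n^{5/3+o(1)}$ coarse-grained switches per unit time away from its endpoints. We give a short proof, which yields the bound $Cn^{5/3}(\log n)^{15}$ for the whole geodesic. The only integrable input is the one-point tail behaviour of the largest GUE eigenvalue. The main observation is that, given the geodesic and the noise along it, its lead over any family of rival paths has a log-concave tail.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In last passage percolation (LPP), directed paths in the plane collect weight from a random environment, and a path of largest weight between two points is called a geodesic. In the solvable models, which include exponential LPP and Brownian LPP (BLPP), the weight of a geodesic of length $n$ fluctuates on the scale $n^{1/3}$, as predicted for the Kardar--Parisi--Zhang universality class.

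When the environment is refreshed over time, the geodesic moves. The works \cite{Cha14,GH24,ADS24} study the overlap between its positions at two fixed times. Bhatia \cite{Bha25} instead counted all the changes that it makes during a time interval, calling them \emph{switches}. He showed that in dynamical BLPP they occur, in the bulk, at mean rate at most $n^{5/3+o(1)}$. From this he deduced bounds on the region swept by geodesics and on the Hausdorff dimension of the set of times at which bi-infinite geodesics exist. He has since strengthened these consequences \cite{Bha26} by a method that counts each visited location only once, and so does not bound the number of switches.

This paper gives a simpler proof of the switch estimate, in a slightly stronger form. We first recall the setting of \cite{Bha25}.

\subsection{The model}
Let $(W_m)_{m\in\ZZ}$ be independent two-sided standard Brownian motions. We call $\RR\times\{m\}$ the $m$th \emph{row}. Let $p=(x,m)$ and $q=(y,m')$ be points of $\RR\times\ZZ$ with $p\le q$ coordinatewise. A \emph{staircase} $\xi\colon p\to q$ is specified by coordinates $x=z_{m-1}\le z_m\le\dots\le z_{m'}=y$. It is the curve made of the segments $[z_{j-1},z_j]\times\{j\}$, $m\le j\le m'$, and the vertical unit segments joining them. Its weight and the passage time from $p$ to $q$ are
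\[
\wgt(\xi)=\sum_{j=m}^{m'}\bigl(W_j(z_j)-W_j(z_{j-1})\bigr),\qquad T_p^q=\max_{\xi\colon p\to q}\wgt(\xi).
\]
For fixed $p\le q$ the maximiser is almost surely unique \cite[Lemma B.1]{Ham19}. It is the geodesic $\Gamma_p^q$.

A \emph{block} is a segment $b=[i,i+1]\times\{m\}$ with $i,m\in\ZZ$. It carries the increment process $X_b(x)=W_m(i+x)-W_m(i)$, $x\in[0,1]$. In dynamical BLPP, the blocks have independent rate one Poisson clocks, and a ring at $b$ replaces $X_b$ by a fresh Brownian motion. The process is run in stationarity. We write $\Gamma_p^{q,r^-}$ and $\Gamma_p^{q,r}$ for the geodesics just before and at time $r$.

\subsection{Main result}
For $K\subseteq\RR^2$, let $\coarse(K)$ be the set of blocks that meet $K$. Let $\cM_p^q$ be the set of blocks that meet the rectangle with corners $p$ and $q$. The number of switches in $K$ during $[s,t]$ is
\[
\switch_p^{q,[s,t]}(K)=\sum_r\bigl|\coarse(K\cap\Gamma_p^{q,r})\setminus\coarse(K\cap\Gamma_p^{q,r^-})\bigr|,
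\]
where $r$ runs over the times in $[s,t]$ at which a block of $\cM_p^q$ rings. Write $\0=(0,0)$ and $\n=(n,n)$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all large $n$ and all $s\le t$,
\[
\EE\bigl[\switch_\0^{\n,[s,t]}(\RR^2)\bigr]\le Cn^{5/3}(\log n)^{15}(t-s).
\]
\end{theorem}

Replacing $\RR^2$ by a union of rows can only reduce the count. Theorem \ref{thm:main} therefore contains \cite[Theorem 1]{Bha25}, which is the bound $n^{5/3+\varepsilon}(t-s)$ for the rows between $\beta n$ and $(1-\beta)n$, with $\varepsilon>0$ and $\beta\in(0,1/2)$ fixed. Section \ref{sec:general} extends the theorem to other directions. That is the form in which the applications in \cite[Section 6]{Bha25} use it; we do not revisit those applications.

\subsection{Relation to earlier work}
We keep the starting point of \cite{Bha25}: a switch is caused by a nearly optimal excursion from the geodesic, and one needs to know that such an excursion of height $\ell$ occurs at a given place with probability at most about $\ell^{-1/3}$. In \cite{Bha25} this is obtained by combining a twin peaks estimate for routed weight profiles with the theorems of Ganguly and Hammond \cite{GH23} on slender excursions and on the weights of geodesic segments. A further estimate on the number of near-maximisers of the profiles bounds the number of blocks that can trigger a switch. The two profile estimates take up three appendices of \cite{Bha25} and build on the Brownian Gibbs analysis of \cite{CHH23,GH23,Dau24}.

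None of these results is used here, and neither are line ensembles or transversal fluctuation estimates. Exchangeability replaces the count of near-maximisers, and log-concavity replaces both the twin peaks and the slender excursion estimates. Apart from uniqueness of geodesics and standard Gaussian tail bounds, we use only the one-point estimates of Proposition \ref{prop:gue} and the classical inequalities of Pr\'ekopa and Slepian.

Two devices in our argument go back to Basu, Sidoravicius and Sly \cite{BSS14}; see also \cite{BSS19} and, for BLPP, \cite{GH23}. One is to condition on a geodesic and use positive association to place a low-weight ``barrier'' beside it. The other is to control many passage times by a single, slightly longer one. What we add is the use of log-concavity to turn an unlikely barrier into a bound on near ties. Other anti-concentration bounds for differences of Gaussian maxima can be found in \cite{BFS24}.

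\paragraph{\textbf{Notational comments}}
Throughout, $n$ is large, $L=\log n$, $\Gamma=\Gamma_\0^\n$ and $\Lambda=[0,n]\times\{0,\dots,n\}$. The letters $C,c$ denote positive absolute constants that may change from line to line. The part of a staircase $\gamma$ between two of its points $p\le q$ is written $\gamma[p,q]$. The oscillation of a function on an interval is its maximum minus its minimum there. For $p=(x,m)\le q=(y,m')$ we set
\[
w=y-x,\qquad k=m'-m+1,\qquad S(p,q)=2\sqrt{wk},\qquad \sigma(p,q)=1+\sqrt w\,k^{-1/6}.
\]
The letters $w$ and $k$ always refer to the pair of points under discussion.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-point estimates for BLPP}
Let $\lambda_k$ be the largest eigenvalue of a $k\times k$ GUE matrix $H$, with density proportional to $e^{-\operatorname{tr}H^2/2}$.

\begin{proposition}[{\cite{Bar01,GTW01}, \cite[Theorems 1 and 4]{LR10}}]\label{prop:gue}
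For fixed $p\le q$, the passage time $T_p^q$ has the law of $\sqrt w\,\lambda_k$. For all $k\ge1$,
\begin{align}
\PP\bigl(|\lambda_k-2\sqrt k|\ge rk^{-1/6}\bigr)&\le Ce^{-cr^{3/2}} &&\text{for } r>0,\label{eq:upper}\\
\PP\bigl(\lambda_k\le2\sqrt k-rk^{-1/6}\bigr)&\ge ce^{-Cr^3} &&\text{for } 0<r\le ck^{2/3}.\label{eq:lower}
\end{align}
\end{proposition}

In \cite[Theorem 1]{LR10}, the range for \eqref{eq:upper} is $r\le 2k^{2/3}$. For larger $r$, Gaussian concentration for the Lipschitz function $\lambda_k$ gives the stronger bound $Ce^{-cr^2k^{-1/3}}$.

\subsection{A uniform version}
Cut each row of $\Lambda$ into closed segments of length $n^{-3}$, which we call \emph{cells}. Let $\reg(r)$ be the event that
\begin{enumerate}
\item[(a)] on every cell, the Brownian motion of its row has oscillation at most $1/n$;
\item[(b)] $|T_p^q-S(p,q)|\le r\sigma(p,q)$ for all $p\le q$ in $\Lambda$.
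\end{enumerate}

\begin{lemma}\label{lem:reg}
For $L\le r\le L^3$, we have $\PP(\reg(r)^c)\le e^{-cr^{3/2}}$.
\end{lemma}

\begin{proof}
Condition (a) fails with probability at most $Cn^5e^{-cn}$. By \eqref{eq:upper}, except with probability $Cn^{10}e^{-cr^{3/2}}$, we have $|T_p^q-S(p,q)|\le\frac r2\sqrt w\,k^{-1/6}$ whenever $p\le q$ are endpoints of cells. Since $L^{3/2}\le r^{3/2}\le L^{9/2}$, it suffices to deduce (b) from these two properties.

Given $p\le q$ in $\Lambda$, round their horizontal coordinates down to $n^{-3}\ZZ$ to get $\hat p\le\hat q$. A staircase with either pair of endpoints can be turned into one with the other pair by moving each coordinate within a single cell. So (a) gives $|T_p^q-T_{\hat p}^{\hat q}|\le 2k/n\le4$. Rounding changes $\sqrt w$ by at most $n^{-3/2}$, and hence changes $S$ by at most $1$. Therefore $|T_p^q-S(p,q)|\le 5+\frac r2\sigma(p,q)\le r\sigma(p,q)$.
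\end{proof}

\subsection{Regular staircases}
Call a staircase $\gamma\colon\0\to\n$ \emph{regular} if
\[
|\wgt(\gamma[p,q])-S(p,q)|\le L\sigma(p,q)\qquad\text{for all } p\le q\text{ in }\gamma\cap\Lambda.
\]
This property depends only on the noise along $\gamma$. On $\reg(L)$ the geodesic $\Gamma$ is regular, because its subpaths are geodesics. Regularity gives a crude bound on slopes.

\begin{lemma}\label{lem:slope}
If $\gamma$ is regular and $p\le q$ lie in $\gamma\cap\Lambda$, then $|\sqrt w-\sqrt k|\le n^{1/5}$. In particular,
\begin{equation}\label{eq:slope}
w\le 2k+2n^{2/5}\qquad\text{and}\qquad\bigl|\sqrt w\,k^{-1/6}-k^{1/3}\bigr|\le n^{1/5}.
\end{equation}
\end{lemma}

\begin{proof}
Put $d(p,q)=|\sqrt w-\sqrt k|$. Then $S=w+k-d^2$ and $\sigma\le 2n^{1/3}+d$. Using $Ld\le (d^2+L^2)/2$, we get
\[
\wgt(\gamma[p,q])\le w+k-\tfrac12d(p,q)^2+3Ln^{1/3}.
\]
Adding the same inequalities for $\gamma[\0,p]$ and $\gamma[q,\n]$ gives $\wgt(\gamma)\le 2n+3-\frac12d(p,q)^2+9Ln^{1/3}$. Regularity also gives $\wgt(\gamma)\ge 2n-2Ln^{1/3}$. Hence $d(p,q)^2\le CLn^{1/3}\le n^{2/5}$.
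\end{proof}

\subsection{A Gaussian inequality}
Pr\'ekopa's theorem \cite{Pre73} says that if $F\colon\RR^d\times\RR\to[0,\infty)$ is log-concave, then so is $r\mapsto\int F(z,r)\,dz$. Slepian's inequality \cite{Sle62} says that if two Gaussian vectors $V,V'$ in $\RR^d$ have the same means and variances, and $\Cov(V_i,V_j)\ge\Cov(V_i',V_j')$ for all $i,j$, then $\PP(V\le a)\ge\PP(V'\le a)$ for every $a\in\RR^d$. We combine them as follows.

\begin{lemma}\label{lem:gauss}
Let $(Y_\zeta)_{\zeta\in J}$ be a continuous Gaussian process on a subset $J$ of a Euclidean space, with arbitrary means and non-negative covariances. Let $J'\subseteq J$, and put
\[
G=\Bigl\{\sup_{\zeta\in J}Y_\zeta\le0\Bigr\},\qquad D=-\sup_{\zeta\in J'}Y_\zeta.
\]
Then, for $0<A\le R$,
\[
\PP(G\cap\{D\ge A\})\ge\PP(G)\,\PP(D\ge R)^{A/R}.
\]
\end{lemma}

\begin{proof}
Both suprema may be taken over countable dense sets. The three events in the inequality are then decreasing limits of their analogues for finite index sets, so we may assume that $J$ is finite.

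Let $f(r)=\PP(G\cap\{D\ge r\})$, and write $Y$ as an affine function of a standard Gaussian vector $Z$. The event defining $f(r)$ is given by finitely many affine inequalities in $(Z,r)$, and the density of $Z$ is log-concave. So $f$ is log-concave by Pr\'ekopa's theorem.

Clearly $f(0)=\PP(G)$. Let $Y'$ be an independent copy of $Y$. Slepian's inequality for $V=(Y|_J,Y|_{J'})$ and $V'=(Y|_J,Y'|_{J'})$ gives $f(R)\ge\PP(G)\PP(D\ge R)$. The lemma follows from $f(A)\ge f(0)^{1-A/R}f(R)^{A/R}$.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

\subsection{Counting switches}
A resampled block can move the geodesic only if it meets the old geodesic or the new one. These two paths are exchangeable, so it is enough to count resamplings on the old one. Each of them changes weights by $O(L)$, so the new geodesic can only take excursions that were already within $O(L)$ of optimal. Suppose that a window of $\ell$ rows contains such an excursion, of height about $\ell$, with probability $\ell^{-1/3}$. About $\ell$ blocks of the geodesic can trigger the excursion, and each causes about $\ell$ switches. Summing over the $n/\ell$ windows gives $n\ell^{2/3}\le n^{5/3}$.

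\subsection{Near ties from a barrier}
Condition on the geodesic and on the noise in a very thin corridor around it. Let $D$ be the lead of the geodesic over its best excursion across the window. The remaining noise is Gaussian, conditioned on the event $G$ that no path beats the given one. By Lemma \ref{lem:gauss},
\[
\PP(D<A\mid G)\le\frac AR\log\frac1{\PP(D\ge R)},
\]
and on the right the remaining noise is no longer conditioned on $G$. Because of the logarithm, a very weak lower bound on $\PP(D\ge R)$ is enough. For $R=L\ell^{1/3}$ we obtain the bound $e^{-CL^3}$ by forcing one passage time across the window into its lower tail. This gives $\PP(D<A\mid G)\le CAL^2\ell^{-1/3}$. The distance between the excursion and the geodesic plays no role.

\section{Geodesic switches and nearly optimal excursions}\label{sec:switches}

Let $\gamma\colon\0\to\n$ be a staircase. An \emph{excursion} about $\gamma$ is a staircase $\xi\colon p\to q$ with $p\ne q$ and $\xi\cap\gamma=\{p,q\}$. Its \emph{deficit} is $\wgt(\gamma[p,q])-\wgt(\xi)$. If $p$ and $q$ lie in rows $m$ and $m'$, its \emph{span} is $[m,m']$ and its \emph{height} is $m'-m$. We say that $\xi$ \emph{fills} an interval $I$ of length $\ell$ if its span is contained in $I$ and its height is at least $(1-L^{-6})\ell$.

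Let $\exc(I,A)$ be the event that some excursion about $\Gamma$ fills $I$ and has deficit less than $A$.

\begin{proposition}\label{prop:exc}
Let $I\subseteq[0,n]$ be an interval with integer endpoints and length $\ell\ge n^{2/3}$. For all $A>0$,
\[
\PP\bigl(\exc(I,A)\cap\reg(L)\bigr)\le CAL^2\ell^{-1/3}.
\]
\end{proposition}

We first derive the theorem from this static estimate.

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:exc}]
\emph{Step 1: reduction to blocks on the geodesic.}
Take a static environment $W$ and an independent copy $(X'_b)$ of its block increments. A superscript $b$ will refer to the environment in which $X_b$ alone is replaced by $X_b'$. Given the clocks, the environments just before and just after a ring at $b$ have the law of $(W,W^b)$. Hence
\begin{equation}\label{eq:rate}
\EE\bigl[\switch_\0^{\n,[s,t]}(\RR^2)\bigr]=(t-s)\sum_{b\in\cM_\0^\n}\EE\bigl|\coarse(\Gamma^b)\setminus\coarse(\Gamma)\bigr|.
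\end{equation}
Let $N_b$ be the size of the symmetric difference of $\coarse(\Gamma)$ and $\coarse(\Gamma^b)$. If neither geodesic meets $b$, then each has the same weight in both environments, so $\Gamma^b=\Gamma$ by uniqueness. Since $(W,W^b)$ is exchangeable,
\[
\EE\bigl|\coarse(\Gamma^b)\setminus\coarse(\Gamma)\bigr|=\tfrac12\EE N_b\le\EE\bigl[N_b\ind(b\in\coarse(\Gamma))\bigr].
\]
By \eqref{eq:rate}, it remains to show that $N=\sum_{b\in\coarse(\Gamma)}N_b$ has mean at most $CL^{15}n^{5/3}$.

A staircase from $p$ to $q$ meets at most $w+2k$ blocks. In particular $|\coarse(\Gamma)|\le Cn$ and $N\le Cn^2$. Let $\cE$ be the event that $\reg(L)$ holds and that all the processes $X_b,X_b'$ with $b\in\cM_\0^\n$ have oscillation less than $L$. By Lemma \ref{lem:reg}, $\PP(\cE^c)\le e^{-cL^{3/2}}+Cn^2e^{-cL^2}\le n^{-2}$. So $\EE[N\ind(\cE^c)]\le C$, and we work on $\cE$ from now on. There $\Gamma$ is regular, and \eqref{eq:slope} shows that
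\begin{equation}\label{eq:count}
\text{any staircase between two points of $\Gamma\cap\Lambda$ meets at most $4k+2n^{2/5}$ blocks.}
\end{equation}

\emph{Step 2: the effect of one resampling.}
Let $b\in\coarse(\Gamma)$ lie in row $m$, and suppose that $\Gamma^b\ne\Gamma$. Parametrise both curves by the sum of the two planar coordinates. They differ on finitely many open intervals, and over the closure of each, $\Gamma^b$ traces an excursion $\xi\colon p\to q$ about $\Gamma$. Optimality and uniqueness give
\[
\wgt(\xi)<\wgt(\Gamma[p,q]),\qquad\wgt^b(\xi)\ge\wgt^b(\Gamma[p,q]).
\]
Thus $\xi$ or $\Gamma[p,q]$ meets $b$, so the span of $\xi$ contains $m$. Moreover, the resampling changes the weight of any staircase by less than $2L$, so the deficit of $\xi$ in the environment $W$ is less than $4L$.

Let $\xi_b$ be one of these excursions with the largest height, and call that height $h_b$. All the spans lie in $[m-h_b,m+h_b]$. Hence $\Gamma$ and $\Gamma^b$ differ only between two common points with $k\le 2h_b+1$, and \eqref{eq:count} gives
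\begin{equation}\label{eq:Nb}
N_b\le C(h_b+n^{2/5}).
\end{equation}

\emph{Step 3: summing over scales.}
By \eqref{eq:Nb}, the blocks with $h_b<n^{2/3}$ contribute at most $Cn^{5/3}$ to $N$. For the others, let $\ell$ run over the numbers $2^jn^{2/3}\le n$ with $j=0,1,\dots$, and put $g=\lfloor L^{-6}\ell/2\rfloor$. Let $\cI_\ell$ be the family of subintervals of $[0,n]$ with endpoints in $g\ZZ\cup\{n\}$ and length in $[\ell,3\ell]$. Then
\[
|\cI_\ell|\le C\,\frac ng\cdot\frac\ell g\le CL^{12}\,\frac n\ell.
\]

Suppose that $\ell\le h_b<2\ell$. Round the span of $\xi_b$ outwards to the nearest points of $g\ZZ\cup\{n\}$. The resulting interval $I$ has length at most $h_b+2g\le(1+L^{-6})h_b$. So $I\in\cI_\ell$, the excursion $\xi_b$ fills $I$, and $\exc(I,4L)$ occurs. Also, $I$ contains the row of $b$. For a given $I\in\cI_\ell$, \eqref{eq:count} shows that at most $C\ell$ blocks of $\coarse(\Gamma)$ have their row in $I$. Together with \eqref{eq:Nb}, this gives, on $\cE$,
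\[
N\le Cn^{5/3}+C\sum_\ell\sum_{I\in\cI_\ell}\ell^2\,\ind(\exc(I,4L)).
\]
Proposition \ref{prop:exc} now yields
\[
\EE N\le Cn^{5/3}+C\sum_\ell L^{12}\,\frac n\ell\cdot\ell^2\cdot L^3\ell^{-1/3}\le CL^{15}n^{5/3}.\qedhere
\]
\end{proof}

In the next three subsections we prove Proposition \ref{prop:exc}. Fix $I=[m_1,m_2]$ and $\ell=m_2-m_1$ as in its statement.

\subsection{Conditioning on a corridor}
The \emph{corridor} of a staircase from $\0$ to $\n$ is the union of the cells that it meets. There are finitely many corridors. For each deterministic corridor $U$, we make the following definitions.
\begin{itemize}
\item $\cF_U$ is the $\sigma$-algebra generated by the Brownian increments within the cells of $U$.
\item $\gamma_U$ has the largest weight among the staircases from $\0$ to $\n$ whose intersection with $\Lambda$ lies in $U$. Ties are broken lexicographically. Both $\gamma_U$ and the noise along it are $\cF_U$-measurable.
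\item $E_U\in\cF_U$ is the event that $\gamma_U$ is regular, its corridor is $U$, and the oscillation on each cell of $U$ is at most $1/n$.
\item $G_U$ is the event that $\gamma_U$ is a geodesic.
\item $D_U$ is the infimum of the deficits of the excursions about $\gamma_U$ that fill $I$, with $\inf\emptyset=\infty$.
\end{itemize}

Discard the null event on which $\Gamma$ is not unique. On $E_U\cap G_U$, we have $\Gamma=\gamma_U$, and $U$ is the corridor of $\Gamma$. So these events are disjoint for distinct $U$. Conversely, if $\reg(L)$ holds and $U$ is the corridor of $\Gamma$, then $\gamma_U=\Gamma$ and $E_U\cap G_U$ occurs. Therefore
\begin{equation}\label{eq:decomp}
\sum_U\PP(E_U\cap G_U)\le1,\qquad\PP\bigl(\exc(I,A)\cap\reg(L)\bigr)\le\sum_U\PP\bigl(E_U\cap G_U\cap\{D_U<A\}\bigr).
\end{equation}

\subsection{A barrier made from one passage time}

\begin{lemma}\label{lem:barrier}
For every corridor $U$, almost surely on $E_U$,
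\[
\PP\bigl(D_U\ge L\ell^{1/3}\bigm|\cF_U\bigr)\ge e^{-CL^3}.
\]
\end{lemma}

\begin{proof}
Resample the increments in all the cells of $U$ and keep all other increments. The result is a BLPP environment $\widetilde W$ that is independent of $\cF_U$. We mark its weights and passage times with tildes.

Condition on $\cF_U$, assume that $E_U$ holds, and write $\gamma=\gamma_U$. Let $u$ be the first point of $\gamma$ in row $m_1$, and let $v$ be its last point in row $m_2$. These points are now deterministic. Since $\ell^{1/3}\ge n^{2/9}$, we have $n^{1/5}=o(L^{-2}\ell^{1/3})$. So \eqref{eq:slope} shows that the pair $(u,v)$ satisfies $\sqrt w\,k^{-1/6}\ge\ell^{1/3}/2$ and $\sigma(u,v)\le2\ell^{1/3}$. Consider the event
\[
\cB=\bigl\{\widetilde T_u^v\le S(u,v)-10L\ell^{1/3}\bigr\}\cap\bigl\{\widetilde W\text{ satisfies }\reg(L^3)\bigr\}.
\]
By \eqref{eq:lower} with $r=20L$ and Lemma \ref{lem:reg} with $r=L^3$,
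\[
\PP(\cB\mid\cF_U)\ge ce^{-CL^3}-e^{-cL^{9/2}}\ge e^{-2CL^3}.
\]
It remains to show that $D_U\ge L\ell^{1/3}$ on $\cB$.

Let $\xi\colon p\to q$ be an excursion about $\gamma$ that fills $I$. Then $u\le p\le q\le v$, and each of the pairs $(u,p)$ and $(q,v)$ has $k\le1+L^{-6}\ell$. By \eqref{eq:slope}, both $\sigma(u,p)$ and $\sigma(q,v)$ are at most $2L^{-2}\ell^{1/3}$. For points $p'\le q'$ of $\gamma\cap\Lambda$, put
\[
\Delta(p',q')=\widetilde T_{p'}^{q'}-\wgt(\gamma[p',q']).
\]
On $\cB$, the regularity of $\gamma$ gives
\begin{align*}
\Delta(u,v)&\le-10L\ell^{1/3}+L\sigma(u,v)\le-8L\ell^{1/3},\\
\min\{\Delta(u,p),\Delta(q,v)\}&\ge-(L^3+L)\cdot2L^{-2}\ell^{1/3}\ge-3L\ell^{1/3}.
\end{align*}
Passage times are superadditive and weights along $\gamma$ are additive. Hence
\begin{equation}\label{eq:gap}
\widetilde\wgt(\xi)-\wgt(\gamma[p,q])\le\Delta(p,q)\le\Delta(u,v)-\Delta(u,p)-\Delta(q,v)\le-2L\ell^{1/3}.
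\end{equation}

Finally we compare the two weights of $\xi$. In each row, the interior of the horizontal segment of $\xi$ avoids $\gamma$, so it lies to one side of the segment of $\gamma$. On that side, the part of $U$ outside $\gamma$ is contained in a single cell, because $U$ is the corridor of $\gamma$. Both environments have oscillation at most $1/n$ on this cell, and their increments agree off $U$. Thus $|\wgt(\xi)-\widetilde\wgt(\xi)|\le2(n+1)/n\le4$. By \eqref{eq:gap}, the deficit of $\xi$ is at least $2L\ell^{1/3}-4\ge L\ell^{1/3}$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:exc}}

\begin{proof}[Proof of Proposition \ref{prop:exc}]
Put $R=L\ell^{1/3}$. We may assume that $A\le R$, since otherwise the claimed bound exceeds one. Fix a corridor $U$ and condition on $\cF_U$. Let $J\subseteq\RR^n$ be the set of all staircases from $\0$ to $\n$, and define
\[
Y_\zeta=\wgt(\zeta)-\wgt(\gamma_U),\qquad\zeta\in J.
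\]
Under the conditioning, $\gamma_U$ and its weight are fixed, and $Y$ is a continuous Gaussian process. The covariance of $Y_\zeta$ and $Y_{\zeta'}$ is the total length of $(\zeta\cap\zeta'\cap\Lambda)\setminus U$, which is non-negative.

Let $J'$ consist of the staircases obtained from $\gamma_U$ by replacing a part $\gamma_U[p,q]$ with an excursion from $p$ to $q$ that fills $I$. The objects $G$ and $D$ of Lemma \ref{lem:gauss} are then $G_U$ and $D_U$. Lemmas \ref{lem:gauss} and \ref{lem:barrier} give, on $E_U$,
\[
\PP\bigl(G_U\cap\{D_U<A\}\bigm|\cF_U\bigr)\le\bigl(1-e^{-CL^3A/R}\bigr)\,\PP(G_U\mid\cF_U)\le CAL^2\ell^{-1/3}\,\PP(G_U\mid\cF_U).
\]
Integrate over $E_U$, sum over $U$, and apply \eqref{eq:decomp}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Other endpoints}\label{sec:general}
The same argument gives the following statement, which contains \cite[Proposition 27]{Bha25}.

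\begin{proposition}
Fix $\mu\in(0,1)$. There is a constant $C_\mu$ such that the following holds for all large $n$. If $p=(x,0)$ and $q=(x+\theta n,n)$ with $x\in\RR$ and $\theta\in[\mu,\mu^{-1}]$, then for all $s\le t$,
\[
\EE\bigl[\switch_p^{q,[s,t]}(\RR^2)\bigr]\le C_\mu n^{5/3}(\log n)^{15}(t-s).
\]
\end{proposition}

\begin{proof}
Pass to the standard Brownian motions $y\mapsto\theta^{-1/2}(W_m(x+\theta y)-W_m(x))$. The endpoints become $\0$ and $\n$, and the blocks become consecutive segments of length $1/\theta$. Proposition \ref{prop:exc} does not involve blocks. In deducing Theorem \ref{thm:main} from it, we used their size and position only through three facts: there are $O(n^2)$ relevant blocks; the oscillation on a block is at least $L$ with probability at most $Ce^{-cL^2}$; and a staircase meets at most $w+2k$ blocks. The first two still hold, with constants depending on $\mu$. The third holds with $\theta w+2k$ in place of $w+2k$. So only the constants change.
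\end{proof}

\end{document}
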